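\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\diamond$\par\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Vo}{V^{\{0\}}}
\newcommand{\Hard}{\mathsf{Hard}}
\newcommand{\Soft}{\mathsf{Soft}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf A short proof of the asymptotic expansion\\ of $\beta$ matrix models in the one-cut regime}

\vspace{20pt}
{\bf Abstract}
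\end{center}

We give a short proof of the theorem of Borot and Guionnet on the all-order $1/N$ expansion of the correlators and the partition function of one-cut, offcritical $\beta$ matrix models, under their original hypotheses. The loop equations are read as a fixed point equation for the whole sequence of cumulants, and each iteration of this equation gains a factor $N^{-1/3}$. This single observation yields both the expansion and the order $N^{2-n}$ of the $n$-th correlator, so no bootstrap is required. The two probabilistic estimates that we need are proved directly, without large deviation principles.

\section{Introduction}

\subsection{Definitions}

Fix $\beta>0$ and a closed interval $\B=[b_-,b_+]\cap\mathbb R$, where $-\infty\le b_-<b_+\le+\infty$. The $\beta$ matrix model with potential $V$ is the law on $\B^N$
\begin{equation}\label{model}
\frac{1}{Z_N^{V;\B}}\prod_{1\le i<j\le N}|\lambda_i-\lambda_j|^\beta\,\prod_{i=1}^N e^{-\frac{N\beta}{2}V(\lambda_i)}\,\dd\lambda_i .
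\end{equation}
We write $\E$ for its expectation, $M=\sum_i\delta_{\lambda_i}$, and $m(f)$ for the integral of a function $f$ against a measure $m$. For $x_1,\dots,x_n\in\mathbb C\setminus\B$, the correlator $W_n^{V;\B}(x_1,\dots,x_n)$ is the joint cumulant of the $n$ random variables $\sum_i(x_j-\lambda_i)^{-1}$, $1\le j\le n$.

The potential may depend on $N$, and $\Vo$ will be its limit. We shall use the following classical result \cite[Theorems I.1.3 and I.3.3]{ST}.

\begin{theorem}\label{eqm}
Let $\Vo:\B\to\mathbb R$ be continuous, with $\liminf_{|x|\to\infty}\Vo(x)/(2\ln|x|)>1$ if $\B$ is unbounded. The energy $\mu(\Vo)-\iint\ln|x-y|\,\dd\mu(x)\dd\mu(y)$ has a unique minimizer $\mu$ among the probability measures on $\B$. It is the only compactly supported probability measure of finite energy on $\B$ such that, for some constant $C_V$, the function
\[
\J=\tfrac12\Vo-U-C_V,\qquad U(x)=\int\ln|x-y|\,\dd\mu(y),
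\]
is nonnegative on $\B$ and zero on $\mathrm{supp}\,\mu$, outside a set of zero capacity (hence of zero Lebesgue measure).
\end{theorem}

\subsection{Main results}

The assumptions are those of \cite[Hypothesis 1.1]{BG}.

\begin{hypothesis}\label{hyp}\mbox{}
\begin{itemize}
\item (Regularity) $V$ is real and continuous on $\B$, and $\delta_N:=\sup_\B|V-\Vo|\to0$.
\item (Confinement) $\Vo$ satisfies the growth condition of Theorem~\ref{eqm}.
\item (One-cut regime) $\mathrm{supp}\,\mu$ is an interval $[\alpha_-,\alpha_+]$. For $\tau=\pm$, we write $\tau\in\Hard$ if $\alpha_\tau=b_\tau$, and $\tau\in\Soft$ otherwise.
\item (Control of large deviations) On $\B\setminus(\alpha_-,\alpha_+)$, the function $\J$ is minimal at $\alpha_-$ and $\alpha_+$ and nowhere else.
\item (Offcriticality) The following function is positive on $[\alpha_-,\alpha_+]$, endpoints included:
\[
S(x)=\pi\,\frac{\dd\mu}{\dd x}\,\prod_{\tau\in\Hard}|x-\alpha_\tau|^{1/2}\prod_{\tau\in\Soft}|x-\alpha_\tau|^{-1/2}.
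\]
\item (Analyticity and expansion) On a fixed complex neighborhood $\Omega$ of $[\alpha_-,\alpha_+]$, $V$ is holomorphic, and there are holomorphic functions $V^{\{k\}}$ independent of $N$ such that $V=\sum_{k=0}^KN^{-k}V^{\{k\}}+O(N^{-K-1})$ uniformly on $\Omega$, for every $K$.
\end{itemize}
\end{hypothesis}

Our purpose is to reprove the two main results of \cite{BG}.

\begin{proposition}\label{mainW}
Under Hypothesis~\ref{hyp}, for all $n\ge1$ and $K\ge n-2$,
\[
W_n^{V;\B}(x_1,\dots,x_n)=\sum_{k=n-2}^KN^{-k}\,W_n^{\{k\}}(x_1,\dots,x_n)+O(N^{-K-1}),
\]
uniformly on compact subsets of $(\mathbb C\setminus\B)^n$. The $W_n^{\{k\}}$ are independent of $N$, holomorphic on $(\mathbb C\setminus[\alpha_-,\alpha_+])^n$, and $O(1/x_i)$ as $x_i\to\infty$. They do not depend on $b_\tau$ for $\tau\in\Soft$, as long as the hypothesis holds with the same support and the same types of edges.
\end{proposition}

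\begin{proposition}\label{mainZ}
Under Hypothesis~\ref{hyp}, if both edges are soft, then for all $K\ge-2$,
\[
Z_N^{V;\B}=Z_{N,\mathrm{G}\beta\mathrm{E}}\,\Big(\frac{\alpha_+-\alpha_-}{4}\Big)^{N+\beta\frac{N(N-1)}2}\exp\Big(\sum_{k=-2}^KN^{-k}F^{\{k\}}+O(N^{-K-1})\Big),
\]
where $Z_{N,\mathrm{G}\beta\mathrm{E}}$ is the partition function of the potential $x^2/2$ on $\mathbb R$. The $F^{\{k\}}$ are independent of $N$ and, in the same sense as above, of $b_\pm$.
\end{proposition}

\subsubsection{Commentary}

For $\beta=2$, expansions of this kind were established in \cite{APS,EM}. For general $\beta$, the coefficients were computed formally in \cite{CE}, and the first correction was justified in \cite{Joh,KS}. The proof to all orders in \cite{BG} restricts the eigenvalues to a compact interval by a large deviation principle, and starts from rough bounds on the correlators taken from \cite{BPS,Joh}. It then runs three inductions on the loop equations, along a sequence of nested contours. Two of them improve the rough bounds to $W_n=O(N^{2-n})$, and the third extracts the coefficients. This scheme has since been extended to several cuts, to mean field interactions and to discrete models \cite{BG2,BGK,BGG}.

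Another version of the method works with moments of linear statistics and smooth test functions, see \cite{Gui,GKL} and \cite[Section 2]{DLP}. It expands the moments starting from a concentration estimate. This gives an expansion of the cumulants, but does not by itself show that the $n$-th one starts at order $N^{2-n}$.

From these works we keep the loop equations, Tricomi's inversion formula \cite{Tri} (acting on smooth functions, as in \cite{BFG,Gui}), and the interpolation with a Gaussian potential. The simplifications are the following.

\begin{itemize}
\item The three inductions become one contraction estimate (Section~\ref{iteration}). The sequence $\kappa$ of cumulants solves $\kappa=\sigma+N^{-1}\Phi(\kappa)$ up to an exponentially small error. The map $\Phi$ involves at most one extra variable, and each variable costs at most $N^{2/3}$. So $\kappa$ is approximated to any order by the Picard iterates, for which both the expansion and the order $N^{2-n}$ are evident. The bounds on $\kappa$ are never improved along the way, and the nonlinear terms need no separate treatment. This argument is the main point of the article.

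\item The large deviation analysis of the extreme eigenvalues is replaced by a pointwise bound on the law of one eigenvalue given all the others (Lemma~\ref{out}). It is a version of the weighted polynomial inequalities of Mhaskar and Saff \cite{MS}, which were applied to outliers by Bloom \cite{Blo} and Ameur \cite{Ame}. With one cut, it follows from the Poisson formula and Jensen's inequality.

\item The only concentration estimate that we use is the crude one of Lemma~\ref{apriori}. Its proof is the usual energy argument \cite{BPS,Joh,MMS}, with Fourier analysis replaced by P\'olya's decomposition of a convex kernel into triangular ones.
\end{itemize}

Apart from textbook analysis, we quote only Theorem~\ref{eqm} and the three identities \eqref{ch1}--\eqref{ch3} for Chebyshev polynomials.

\subsection*{Outline of the article}

Section~\ref{weak} reduces the problem to a small compact interval. In Section~\ref{loop} the loop equations are put in fixed point form, and in Section~\ref{expansion} they are solved. Propositions~\ref{mainW} and~\ref{mainZ} are deduced in Section~\ref{final}. Throughout, Hypothesis~\ref{hyp} is in force, $N$ is large enough, and $c,C$ are positive constants independent of $N$ which may change from line to line.

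\section{Weak dependence on the soft edges}\label{weak}

An affine change of variables brings the support to $[-1,1]$. It divides $Z_N^{V;\B}$ by $\big(\frac{\alpha_+-\alpha_-}2\big)^{N+\beta N(N-1)/2}$ and multiplies $W_n$ by a constant. We therefore assume $\alpha_\tau=\tau=\pm1$ from now on.

\subsection{The equilibrium measure}

Let $\dd\nu(y)=\dd y/(\pi\sqrt{1-y^2})$ be the arcsine law on $[-1,1]$, and let $T_k(\cos\theta)=\cos k\theta$. For $k\ge1$ and $|x|<1$ we have \cite[Chapter 9]{MH}
\begin{align}
\int\ln|x-y|\,T_k(y)\,\dd\nu(y)&=-\frac{T_k(x)}k,\label{ch1}\\
\int\frac{T_k(x)-T_k(y)}{x-y}\,\dd\nu(y)&=\frac{T_k'(x)}k,\label{ch2}\\
\mathrm{p.v.}\!\int\frac{(1-y^2)\,T_k'(y)}{x-y}\,\dd\nu(y)&=k\,T_k(x).\label{ch3}
\end{align}
The first identity extends to $x=\pm1$, and the second to all $x$.

\begin{lemma}\label{density}
$S$ is holomorphic near $[-1,1]$, and $\dd\mu=S(x)\prod_{\tau\in\Soft}(1-\tau x)\,\dd\nu$. The function $\J$ is continuous, zero on $[-1,1]$, and positive on the rest of $\B$.
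\end{lemma}

\begin{proof}
Integrate the relation $\J=0$ against $T_k\,\dd\nu$. By \eqref{ch1}, $\mu(T_k)=-\frac k2\,\nu(\Vo T_k)$, which decays geometrically because $\Vo$ is analytic. So $R=1+2\sum_{k\ge1}\mu(T_k)T_k$ is holomorphic near $[-1,1]$, and $\dd\mu=R\,\dd\nu$ since both sides have the same moments. In particular the density $\rho$ of $\mu$ is in $L^{3/2}$. Hence $U$ is continuous, and the claims on $\J$ follow from Theorem~\ref{eqm} and the control of large deviations.

At a soft edge we have $R(\tau)=0$. Otherwise $\tau U'(x)\to+\infty$ as $x\to\tau$ from outside the support, and $\J$ would take negative values. Therefore $S=R/\prod_{\tau\in\Soft}(1-\tau x)$ is holomorphic.
\end{proof}

Let $\A=[a_-,a_+]$, where $a_\tau=\tau$ at a hard edge and $a_\tau=\tau(1+\varepsilon)$ at a soft edge. We take $\varepsilon>0$ so small that $\A\subseteq\B\cap\Omega$ and that $S$ is analytic and positive on $\A$.

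\subsection{Eigenvalues outside the support}

\begin{lemma}\label{out}
The density $p_N$ of $\lambda_1$ satisfies $p_N(x)\le C(2+|x|)^{-cN}$ for all $x\in\B$ with $|x|\ge1+\varepsilon$.
\end{lemma}

\begin{proof}
Write $x=\frac12(w+w^{-1})$ with $w\in(-1,1)$, and put $g=-\ln|w|>0$. Let $\omega$ be the image under $\theta\mapsto\cos\theta$ of the Poisson measure of the unit disc at $w$:
\[
\dd\omega(y)=\frac{1-w^2}{1-2wy+w^2}\,\dd\nu(y)\le C\,\dd\nu(y),
\]
where $C$ depends only on $\varepsilon$. Set $[f]=f(x)-\omega(f)$.

For real $\lambda$, the polynomial $1-2\lambda z+z^2$ has modulus $2|w||x-\lambda|$ at $z=w$, and $2|\cos\theta-\lambda|$ at $z=e^{i\theta}$. The logarithm of its modulus is subharmonic in the disc. It is harmonic there if $|\lambda|\le1$, since the roots then lie on the circle. Thus
\[
\big[\ln|\cdot-\lambda|\big]\le g,\qquad\text{with equality if }|\lambda|\le1 .
\]
Integrating the equality against $\mu$ gives $[U]=g$. As $[\J]=\J(x)$, we get $[V/2]\ge g+\J(x)-\delta_N$.

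Now let $q(y)\propto e^{-N\beta V(y)/2}\prod_{i\ge2}|y-\lambda_i|^\beta$ be the density of $\lambda_1$ given $\lambda_2,\dots,\lambda_N$. By the above,
\[
[\ln q]\le\beta(N-1)g-\beta N\big(g+\J(x)-\delta_N\big)\le-\beta N\big(\J(x)-\delta_N\big).
\]
Since $\int q\le1$, Jensen's inequality gives $\omega(\ln q)\le\omega\big(\ln\frac{\dd\omega}{\dd y}\big)\le C$. So $q(x)\le Ce^{-\beta N(\J(x)-\delta_N)}$, whatever the other eigenvalues are, and $p_N(x)$ obeys the same bound. Finally $\delta_N\to0$, while $\J(x)\ge c\ln(2+|x|)$ in the range considered, by Lemma~\ref{density} and confinement.
\end{proof}

\begin{corollary}\label{restrict}
We have $Z_N^{V;\B}=Z_N^{V;\A}\big(1+O(e^{-cN})\big)$. Moreover $W_n^{V;\B}=W_n^{V;\A}+O(e^{-cN})$, uniformly on compact subsets of $(\mathbb C\setminus\B)^n$.
\end{corollary}

\begin{proof}
The model on $\A$ is the model on $\B$ conditioned on the event that all $\lambda_i$ lie in $\A$. This event has probability $Z_N^{V;\A}/Z_N^{V;\B}$, which is at least $1-N\int_{\B\setminus\A}p_N=1-O(e^{-cN})$. The correlators are polynomials in the moments of random variables bounded by $CN$, so the conditioning changes them by $O(N^ne^{-cN})$.
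\end{proof}

In Sections~\ref{loop} and~\ref{expansion} we work with the model on $\A$. It satisfies Hypothesis~\ref{hyp} with the same $\mu$, so Lemma~\ref{out} applies to it and gives
\begin{equation}\label{edge}
p_N(a_\tau)=O(e^{-cN})\qquad(\tau\in\Soft).
\end{equation}

\section{Loop equations}\label{loop}

We denote by $\|\cdot\|_m$ the $C^m$ norm on $C^\infty(\A^n)$. By Cauchy's estimates, $v:=N(V-\Vo)$ has the expansion $\sum_{k\ge0}N^{-k}V^{\{k+1\}}$ in each of the norms $\|\cdot\|_m$.

\subsection{The operator $\Xi$ and its inverse}

For $h,f\in C^\infty(\A)$, define
\begin{gather*}
Dh(x,y)=\frac{h(x)-h(y)}{x-y}=\int_0^1h'\big(tx+(1-t)y\big)\,\dd t,\\
\Xi h(x)=\tfrac12(\Vo)'(x)\,h(x)-\int Dh(x,y)\,\dd\mu(y),\\
\Theta f(x)=\frac{\prod_{\tau\in\Hard}(1-\tau x)}{S(x)}\int Df(x,y)\,\dd\nu(y).
\end{gather*}
Each of these operators is bounded from $C^{m+1}$ to $C^m$, for every $m$.

\begin{lemma}\label{inverse}
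Let $f\in C^\infty(\A)$ and $h=\Theta f$. Then
\[
\Xi h=f-\nu(f)\quad\text{on }\A,\qquad\qquad\mu^{\otimes2}(Dh)=\mu\big((\Vo)'h\big).
\]
\end{lemma}

\begin{proof}
By density of polynomials, it is enough to check the first identity for $f=T_k$. The case $k=0$ is trivial. For $k\ge1$, \eqref{ch2} and Lemma~\ref{density} give $h\,\dd\mu=k^{-1}(1-y^2)T_k'(y)\,\dd\nu$. For $|x|<1$, differentiating $\J=0$ gives $\frac12(\Vo)'(x)=\mathrm{p.v.}\int\frac{\dd\mu(y)}{x-y}$. Hence, by \eqref{ch3},
\[
\Xi h(x)=\mathrm{p.v.}\!\int\frac{h(y)\,\dd\mu(y)}{x-y}=T_k(x).
\]
Both $\Xi h$ and $T_k$ are analytic on $\A$, so they agree on all of $\A$.

For the second identity we may take $f$ real. As $h$ vanishes at the hard edges, $x\mapsto x+th(x)$ maps $[-1,1]$ into $\A$ for small $|t|$. The energy of the image of $\mu$ is minimal at $t=0$, and its derivative there is $\mu((\Vo)'h)-\mu^{\otimes2}(Dh)$.
\end{proof}

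\subsection{The equation at rank $n$}

Let $X=M-N\mu$. This signed measure has mass $0$ and total variation at most $2N$. Let $\kappa_n$ be the signed measure on $\A^n$ such that $\kappa_n(f_1\otimes\dots\otimes f_n)$ is the joint cumulant of $X(f_1),\dots,X(f_n)$. Explicitly,
\begin{equation}\label{cumulant}
\kappa_n=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\,\bigotimes_{J\in\Pi}\E\big[X^{\otimes J}\big],
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,n\}$.

We write the variables of $F\in C^\infty(\A^n)$ as $(x,x_I)$, with $I=\{2,\dots,n\}$, and we let $D$ and $\Theta$ act on $x$. Put
\[
\Lambda F=\Big(\frac1\beta-\frac12\Big)\partial_x\Theta F-\frac{v'(x)}2\,\Theta F,\qquad
\Delta_jF=\frac1\beta\,\big(\partial_{x_j}\Theta F\big)\Big|_{x_j=x}\quad(j\in I).
\]
Thus $D\Theta F$, $\Lambda F$ and $\Delta_jF$ are functions of $n+1$, $n$ and $n-1$ variables respectively. For a sequence $u=(u_n)_{n\ge1}$ of continuous linear forms on the spaces $C^\infty(\A^n)$, define
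\begin{equation}\label{Phi}
\Phi_n(u)(F)=\frac12\Big(u_{n+1}+\sum_{J\subseteq I}u_{|J|+1}\otimes u_{n-|J|}\Big)(D\Theta F)+u_n(\Lambda F)+\sum_{j\in I}u_{n-1}(\Delta_jF).
\end{equation}
In the tensor product, the first factor acts on $(x,x_J)$ and the second on $(y,x_{I\setminus J})$. Finally, let
\[
\sigma_1(F)=\mu(\Lambda F),\qquad\sigma_2(F)=\mu(\Delta_2F),\qquad\sigma_n=0\quad(n\ge3).
\]

\begin{theorem}\label{loopeq}
For every $n\ge1$,
\begin{equation}\label{fixed}
\kappa_n=\sigma_n+N^{-1}\Phi_n(\kappa)+r_n,\qquad\text{with}\quad|r_n(F)|\le C_n\,e^{-cN}\|F\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
Take real $f,\varphi\in C^\infty(\A)$ and let $h=\Theta f$. Tilt the model by the weight $e^{X(\varphi)}$, and call $P_\varphi$, $\E_\varphi$, $p_\varphi$ the resulting joint density, expectation and density of $\lambda_1$. For any $\beta>0$, $P_\varphi$ is absolutely continuous in each variable. Integrating $\sum_i\partial_{\lambda_i}\big(h(\lambda_i)P_\varphi\big)$ over $\A^N$ gives
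\[
\E_\varphi\Big[\frac\beta2\Big(M^{\otimes2}(Dh)-NM(V'h)\Big)+M\Big(\big(1-\tfrac\beta2\big)h'+\varphi'h\Big)\Big]=N\,\big[h\,p_\varphi\big]_{a_-}^{a_+}.
\]
Insert $M=N\mu+X$ and $V=\Vo+v/N$. By Lemma~\ref{inverse} and $X(1)=0$,
\[
M^{\otimes2}(Dh)-NM\big((\Vo)'h\big)=X^{\otimes2}(Dh)-2NX(\Xi h)=X^{\otimes2}(Dh)-2NX(f).
\]
After division by $\beta N$, we find
\begin{equation}\label{tilted}
\E_\varphi X(f)=\frac1{2N}\,\E_\varphi X^{\otimes2}(Dh)+\Big(\mu+\frac{\E_\varphi X}N\Big)\Big(\Lambda f+\frac{\varphi'h}\beta\Big)-\frac1\beta\big[h\,p_\varphi\big]_{a_-}^{a_+}.
\end{equation}

Now choose $\varphi=\sum_{j\in I}t_jf_j$, and apply $\prod_{j\in I}\partial_{t_j}$ at $t=0$. Differentiating a cumulant of the tilted model in $t_j$ adds the argument $X(f_j)$ to it. Also, $\E_\varphi X^{\otimes2}$ is the second cumulant plus the tensor square of the first. By the Leibniz rule, \eqref{tilted} becomes \eqref{fixed} evaluated on $F=f\otimes f_2\otimes\dots\otimes f_n$, with $r_n$ coming from the boundary term.

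The hard edges do not contribute to this term, since $h$ vanishes there. At a soft edge,
\[
p_\varphi(a_\tau)=p_N(a_\tau)\,\frac{\E[e^{X(\varphi)}\mid\lambda_1=a_\tau]}{\E[e^{X(\varphi)}]}.
\]
The derivative of the fraction is a universal combination of products of moments and conditional moments, in which each $X(f_j)$ occurs once. It is thus the integral of $f_2\otimes\dots\otimes f_n$ against a measure $m_\tau$ of total variation $O(N^{n-1})$. So
\[
r_n(F)=-\frac1\beta\sum_{\tau\in\Soft}\tau\,p_N(a_\tau)\,m_\tau\big(\Theta F(a_\tau,\cdot)\big),
\]
and \eqref{edge} gives the bound on $r_n$. All terms of \eqref{fixed} are continuous and linear in $F$, so the identity extends from products to all of $C^\infty(\A^n)$.
\end{proof}

\section{The $1/N$ expansion}\label{expansion}

\subsection{Notations and statement}

Let $u$ be a linear form on $C^\infty(\A^n)$ depending on $N$. We write $u=O(N^r)$ if there exist $C$ and $m$, independent of $N$, such that $|u(F)|\le CN^r\|F\|_m$ for all $F$. We call $u$ \emph{expandable} if there are continuous linear forms $u^{\{k\}}$, independent of $N$, such that
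\[
u=\sum_{k=0}^KN^{-k}u^{\{k\}}+O(N^{-K-1})\qquad\text{for every }K\ge0 .
\]
Two rules will be used.
\begin{itemize}
\item[(a)] Composition with $D\Theta$, $\Lambda$ or $\Delta_j$ preserves the property of being $O(N^r)$, and that of being expandable. Indeed these operators lose at most two derivatives, and depend on $N$ only through $v$.
\item[(b)] $O(N^r)\otimes O(N^{r'})=O(N^{r+r'})$, as one sees by applying the two forms in succession. Hence a tensor product of expandable forms is expandable.
\end{itemize}
No uniformity in $n$ or $K$ is claimed or needed.

\begin{theorem}\label{kappa}
For every $n\ge1$, $\kappa_n$ is expandable, and $\kappa_n^{\{k\}}=0$ for $k<n-2$.
\end{theorem}

\subsection{Initialization}

\begin{lemma}\label{apriori}
For every $n\ge1$, $\kappa_n=O(N^{2n/3})$.
\end{lemma}

\begin{proof}
Let $G(x)=X((-\infty,x])$, which vanishes outside $\A$. Integrating by parts in each variable of \eqref{cumulant}, and using H\"older's inequality, we get $|\kappa_n(F)|\le C_n\|F\|_n\,\E\|G\|_{L^2}^n$. It is enough to prove
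\begin{equation}\label{expmoment}
\E\exp\big(c\|G\|_{L^2}^2\big)\le e^{CN\ln N},
\end{equation}
since Markov's inequality then gives $\E\|G\|_{L^2}^n=O\big((N\ln N)^{n/2}\big)$.

The joint density of the eigenvalues is proportional to $e^{-\frac\beta2(H+M(v))}$, where $|M(v)|\le CN$ and
\[
H=2NM(U+\J)-N^2\mu(U)-\sum_{i\ne j}\ln|\lambda_i-\lambda_j| .
\]
We have $\mu^{\otimes N}(H)=N\mu(U)$, and $\int\rho\ln\rho$ is finite. Jensen's inequality with respect to $\mu^{\otimes N}$ therefore gives $\int_{\A^N}e^{-\beta H/2}\,\dd\lambda\ge e^{-CN}$. So the joint density is at most $e^{-\beta H/2+CN}$.

To bound $H$ from below, let $\eta=N^{-3}$ and $\ell(x)=\ln(|x|+\eta)\ge\ln|x|$. By H\"older's inequality,
\[
0\le\ell*\mu-U\le\|\rho\|_{L^{3/2}}\,\big\|\ln(1+\eta/|\cdot|)\big\|_{L^3}=C\eta^{1/3}=C/N .
\]
We drop $\J\ge0$, replace the logarithm by $\ell$, and restore the diagonal terms. This gives
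\[
H\ge-\iint\ell(x-y)\,\dd X(x)\dd X(y)-CN\ln N .
\]
Next, we use the identities
\[
\ell(x)=\ln\eta+\int_0^\infty\frac{\min(|x|,t)}{(t+\eta)^2}\,\dd t,\qquad
t-\min(|x-y|,t)=\int_{\mathbb R}\mathbf 1_{(s,s+t]}(x)\,\mathbf 1_{(s,s+t]}(y)\,\dd s .
\]
Since $X$ has mass $0$, they yield
\[
-\iint\ell(x-y)\,\dd X(x)\dd X(y)=\int_0^\infty\frac{\|G(\cdot+t)-G\|_{L^2}^2}{(t+\eta)^2}\,\dd t\ \ge\ \frac{2\|G\|_{L^2}^2}{a_+-a_-+1},
\]
because $G(\cdot+t)$ and $G$ have disjoint supports for $t>a_+-a_-$. The joint density is thus at most $\exp(-c\|G\|_{L^2}^2+CN\ln N)$, and integration over $\A^N$ proves \eqref{expmoment}.
\end{proof}

\subsection{Iteration}\label{iteration}

\begin{proof}[Proof of Theorem~\ref{kappa}]
Say that a sequence $u=(u_n)_{n\ge1}$ has \emph{depth} $k$ if
\[
u_n=O\big(N^{(2n-k)/3}\big)\qquad\text{for every }n\ge1 .
\]
By Lemma~\ref{apriori}, $\kappa$ has depth $0$. The map $N^{-1}\Phi$ is a contraction in the following sense:
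\begin{equation}\label{contraction}
\begin{array}{l}
\text{if $u$ and $\tilde u$ have depth $0$ and $u-\tilde u$ has depth $k$,}\\[2pt]
\text{then $N^{-1}\big(\Phi(u)-\Phi(\tilde u)\big)$ has depth $k+1$.}
\end{array}
\end{equation}
Indeed, each term of \eqref{Phi} involves either one $u_i$ with $i\le n+1$, or one product $u_i\otimes u_j$ with $i+j=n+1$. For the products, write
\[
u_i\otimes u_j-\tilde u_i\otimes\tilde u_j=(u_i-\tilde u_i)\otimes u_j+\tilde u_i\otimes(u_j-\tilde u_j).
\]
Rules (a) and (b) give $\Phi_n(u)-\Phi_n(\tilde u)=O(N^{(2n+2-k)/3})$, and division by $N$ proves \eqref{contraction}.

Define the Picard iterates $u^{(0)}=0$ and $u^{(k+1)}=\sigma+N^{-1}\Phi(u^{(k)})$. We claim that, for every $k\ge0$:
\begin{itemize}
\item[(i)] each $u_n^{(k)}$ is expandable, so in particular $u^{(k)}$ has depth $0$;
\item[(ii)] $u_n^{(k)}=O(N^{2-n})$ for every $n\ge1$;
\item[(iii)] $\kappa-u^{(k)}$ has depth $k$.
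\end{itemize}
All three hold for $k=0$, and we pass from $k$ to $k+1$. Statement (i) follows from (a) and (b). For (ii), note that $\sigma_n=O(N^{2-n})$. The four kinds of terms in $\Phi_n(u^{(k)})$ are respectively $O(N^{1-n})$, $O(N^{3-n})$, $O(N^{2-n})$ and $O(N^{3-n})$, so they are all $O(N^{2-n})$ after division by $N$. For (iii), Theorem~\ref{loopeq} gives
\[
\kappa-u^{(k+1)}=N^{-1}\big(\Phi(\kappa)-\Phi(u^{(k)})\big)+r .
\]
The first term has depth $k+1$ by \eqref{contraction}, and $r$ has every depth.

Given $n$ and $K$, take $k=2n+3K+3$. By (iii), $\kappa_n=u_n^{(k)}+O(N^{-K-1})$. By (i) and (ii), $\kappa_n$ therefore has an expansion up to order $K$, with no term $N^{-j}$ for $j<n-2$. The coefficients of an asymptotic expansion are unique, so they do not depend on $K$.
\end{proof}

\subsection{Remarks}

Identifying the powers of $N$ in \eqref{fixed} expresses each $\kappa_n^{\{k\}}$ in terms of coefficients of order less than $k$, so all of them can be computed recursively.

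Suppose that $V$ depends neither on $N$ nor on $\beta$, and rewrite the iteration in the unknowns $N^{n-2}(\beta/2)^{n-1}u_n$. Then $N$ and $\beta$ enter only through $2/(\beta N^2)$ and $(1-2/\beta)/N$, and the iterates are polynomials in these two parameters. This is the dependence on $\beta$ described in \cite{CE,BG}.

\section{Proof of the main results}\label{final}

\subsection{Expansion of the correlators}

\begin{proof}[Proof of Proposition~\ref{mainW}]
For $x\in(\mathbb C\setminus\A)^n$, let $F_x(\xi)=\prod_{i=1}^n(x_i-\xi_i)^{-1}$. A deterministic shift changes only the first cumulant, so
\[
W_1^{V;\A}(x)=N\mu(F_x)+\kappa_1(F_x),\qquad W_n^{V;\A}(x)=\kappa_n(F_x)\quad(n\ge2).
\]
For each $m$, the map $x\mapsto F_x\in C^m(\A^n)$ is holomorphic, and $\|F_x\|_m\le C\prod_i(1+|x_i|)^{-1}$ when the $x_i$ stay away from $\A$. Theorem~\ref{kappa} thus gives the expansion of $W_n^{V;\A}$, with $W_1^{\{-1\}}(x)=\mu(F_x)$ and $W_n^{\{k\}}(x)=\kappa_n^{\{k\}}(F_x)$ for $k\ge0$. These coefficients are holomorphic outside $\A$ and have the stated decay. By Corollary~\ref{restrict}, $W_n^{V;\B}$ has the same expansion.

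The same corollary, applied with $\A$ in place of $\B$, shows that the coefficients do not change when $\varepsilon$ is decreased. They are therefore holomorphic outside $[-1,1]$. They do not depend on $b_\tau$ for $\tau\in\Soft$, because the model on $\A$ does not.
\end{proof}

\subsection{Expansion of the free energy}

\begin{proof}[Proof of Proposition~\ref{mainZ}]
The potential $V_{\mathrm G}(x)=2x^2$ satisfies Hypothesis~\ref{hyp} on $\mathbb R$, with $\dd\mu_{\mathrm G}=2(1-x^2)\,\dd\nu$, $S_{\mathrm G}=2$, and $\J_{\mathrm G}(x)=2\int_1^{|x|}\sqrt{t^2-1}\,\dd t$ for $|x|\ge1$. For $s\in[0,1]$, put
\[
Y=V-V_{\mathrm G},\qquad V_s=V_{\mathrm G}+sY,\qquad\mu_s=(1-s)\mu_{\mathrm G}+s\mu .
\]
The function $\J_s=(1-s)\J_{\mathrm G}+s\J$ is zero on $[-1,1]$ and positive on the rest of $\A$. By Theorem~\ref{eqm}, $\mu_s$ is the equilibrium measure of $V_s$ on $\A$. Moreover $S_s=2(1-s)+sS$ is positive on $\A$. So Theorem~\ref{kappa} applies to the cumulants $\kappa_{n,s}$ of the model with potential $V_s$ on $\A$.

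The constants in its proof involve only lower bounds on $\J_s(a_\pm)$ and $\min_\A S_s$, and upper bounds on the $C^m$ norms of $S_s$ and of the coefficients and remainders in the expansion of $V_s$. These bounds are uniform in $s$, hence so is the expansion of $\kappa_{1,s}$. Its coefficients are continuous in $s$, being built from finitely many operators which are. We may therefore integrate term by term in
\[
\ln\frac{Z_N^{V;\A}}{Z_N^{V_{\mathrm G};\A}}=-\frac\beta2\int_0^1\Big(N^2\mu_s(Y)+N\kappa_{1,s}(Y)\Big)\,\dd s .
\]
This gives an expansion $\sum_{k\ge-2}N^{-k}F^{\{k\}}$, whose coefficients do not involve $b_\pm$:
\[
F^{\{k\}}=-\frac\beta2\int_0^1\Big(\mu_s\big(Y^{\{k+2\}}\big)+\sum_{j=0}^{k+1}\kappa_{1,s}^{\{j\}}\big(Y^{\{k+1-j\}}\big)\Big)\,\dd s .
\]
By Corollary~\ref{restrict}, up to factors $1+O(e^{-cN})$, we may replace $Z_N^{V;\A}$ by $Z_N^{V;\B}$, and $Z_N^{V_{\mathrm G};\A}$ by
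\[
Z_N^{V_{\mathrm G};\mathbb R}=2^{-N-\beta N(N-1)/2}\,Z_{N,\mathrm{G}\beta\mathrm{E}} .
\]
Undoing the affine change of variables of Section~\ref{weak} gives the announced prefactor.
\end{proof}

\subsection{Central limit theorem}

As in \cite{BG}, Johansson's central limit theorem \cite{Joh} is a by-product. Consider the model on $\A$, a real $f\in C^\infty(\A)$, and $h=\Theta f$. By Theorem~\ref{kappa}, the cumulants of $X(f)$ of order at least $3$ tend to zero, and \eqref{fixed} gives the limits of the first two. Hence $X(f)$ converges in law to a Gaussian variable with
\[
\text{mean}\quad\Big(\frac1\beta-\frac12\Big)\mu(h')-\frac12\,\mu\big((V^{\{1\}})'h\big)\qquad\text{and variance}\quad\frac1\beta\,\mu(f'h).
\]

\begin{thebibliography}{99}\small

\bibitem{APS} S.~Albeverio, L.~Pastur and M.~Shcherbina, \emph{On the $1/n$ expansion for some unitary invariant ensembles of random matrices}, Comm. Math. Phys. 224 (2001).

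\bibitem{Ame} Y.~Ameur, \emph{A localization theorem for the planar Coulomb gas in an external field}, arXiv:1907.00923.

\bibitem{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet, \emph{Transport maps for $\beta$-matrix models and universality}, Comm. Math. Phys. 338 (2015).

\bibitem{Blo} T.~Bloom, \emph{Large deviation for outlying coordinates in $\beta$ ensembles}, arXiv:1304.1446.

\bibitem{BGG} G.~Borot, V.~Gorin and A.~Guionnet, \emph{Macroscopic asymptotics in discrete beta-ensembles and random tilings}, arXiv:2601.16377.

\bibitem{BG} G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. 317 (2013), arXiv:1107.1167.

\bibitem{BG2} G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the multi-cut regime}, arXiv:1303.1045.

\bibitem{BGK} G.~Borot, A.~Guionnet and K.~K.~Kozlowski, \emph{Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction}, arXiv:1312.6664.

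\bibitem{BPS} A.~Boutet de Monvel, L.~Pastur and M.~Shcherbina, \emph{On the statistical mechanics approach in the random matrix theory: integrated density of states}, J. Stat. Phys. 79 (1995).

\bibitem{CE} L.~Chekhov and B.~Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, JHEP 12 (2006), 026.

\bibitem{DLP} C.~Dworaczek Guera, G.~Lambert and L.~Peilen, \emph{Mesoscopic transition for $\beta$-ensembles at intermediary temperature}, arXiv:2609.25301.

\bibitem{EM} N.~Ercolani and K.~McLaughlin, \emph{Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration}, Int. Math. Res. Not. (2003).

\bibitem{Gui} A.~Guionnet, \emph{Asymptotics of random matrices and related models: the uses of Dyson--Schwinger equations}, CBMS Regional Conference Series 130, AMS, 2019.

\bibitem{GKL} A.~Guionnet, K.~Kozlowski and A.~Little, \emph{Asymptotic expansion of the partition function for $\beta$-ensembles with complex potentials}, arXiv:2411.10610.

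\bibitem{Joh} K.~Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998).

\bibitem{KS} T.~Kriecherbauer and M.~Shcherbina, \emph{Fluctuations of eigenvalues of matrix models and their applications}, arXiv:1003.6121.

\bibitem{MMS} M.~Ma\"{\i}da and \'E.~Maurel-Segala, \emph{Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices}, Probab. Theory Related Fields 159 (2014).

\bibitem{MH} J.~C.~Mason and D.~C.~Handscomb, \emph{Chebyshev polynomials}, Chapman \& Hall/CRC, 2003.

\bibitem{MS} H.~N.~Mhaskar and E.~B.~Saff, \emph{Where does the sup norm of a weighted polynomial live?}, Constr. Approx. 1 (1985).

\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{Tri} F.~G.~Tricomi, \emph{Integral equations}, Interscience, 1957.

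\end{thebibliography}

\end{document}
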